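\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\crefname{claim}{Claim}{Claims}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\diamond$\par\medskip}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cop}{\operatorname{cop}}
\newcommand{\sz}{\operatorname{size}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{On the cop number of digraphs coverable by $k$ shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an undirected graph covered by $k$ shortest paths, $k$ cops can catch a robber. We determine, up to logarithmic factors, what becomes of this bound in strongly connected digraphs. When the $k$ paths cover the arcs, the largest possible cop number lies between $\Omega(k/\log k)$ and $O(k\log k)$. When they only cover the vertices, it is unbounded already for $k=4$. The lower bound shows that even the weak form of Meyniel's conjecture does not extend to digraphs with arc lengths: some $N$-vertex digraphs with in- and out-degree two and almost equal arc lengths require $\Omega(N/\log^2N)$ cops. An arbitrarily small asymmetry is enough to exceed the square root. If travelling backwards is allowed, but is slower by a factor $s>1$, then $\Omega(k^{s/(s+1)}/\log k)$ cops may still be needed.
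\end{abstract}

\section{Introduction}

Covering a graph by shortest paths is a problem that comes from the game of \emph{Cops and Robber}. In this game, a team of cops and one robber take turns moving along the edges of a graph $G$. The \emph{cop number} $\cop(G)$ is the least number of cops that can force a capture. Aigner and Fromme~\cite{AF84} showed that one cop can guard a shortest path. Hence $\cop(G)\le k$ whenever $k$ shortest paths cover the vertices of $G$, and this led Fisher and Fitzpatrick~\cite{FF01} to study such covers.

The structure of these graphs was first investigated by Dumas, Foucaud, Perez and Todinca~\cite{DFPT}, who bounded their pathwidth by an exponential function of $k$. Polynomial bounds were then obtained for edge covers by Baste et al.~\cite{BDGOP}, and for vertex covers by Chen et al.~\cite{CFHKLR}. Dumas et al.\ also asked about directed graphs, and noted that a digraph vertex-covered by one shortest path can have an underlying graph of large treewidth. Systems of $k$ directed shortest paths have since turned out to be structured enough for \textsc{Disjoint Shortest Paths} to be polynomial for every fixed $k$~\cite{Amiri,CQW,LRS}.

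In this paper we consider the directed version of the original question: how many cops are needed in a strongly connected digraph covered by $k$ shortest paths? The argument of Aigner and Fromme does not apply, since it requires the cop to move in both directions along the path.

Two conjectures suggest that about $\sqrt k$ cops could be enough. Meyniel's conjecture (see~\cite{Frankl}) states that $\cop(G)=O(\sqrt n)$ for every connected $n$-vertex graph. Its weak form asks for a bound $O(n^{1-\varepsilon})$ and was recently proved by Erde~\cite{Erde}. For strongly connected digraphs, Frieze, Krivelevich and Loh~\cite{FKL} proved the bound $O(n(\log\log n)^2/\log n)$. Mohar~\cite{Mohar} conjectured that the largest cop number of a connected graph of genus $g$ is $g^{1/2+o(1)}$. Subdividing edges does not change the genus, so this would give a square-root bound for bounded-degree graphs with arbitrary edge lengths.

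The closest lower bounds are those of Hosseini, Mohar and Gonzalez Hermosillo de la Maza~\cite{HMG}, for graphs and Eulerian digraphs of bounded degree, and those of Bradshaw, Hosseini, Mohar and Stacho~\cite{BHMS}, for graphs of large girth and their directed analogues. To our knowledge, no earlier construction needs more than $O(\sqrt N)$ cops on a connected graph or strongly connected digraph with $N$ vertices, even if lengths are allowed.

\paragraph{Our results}
All digraphs below are strongly connected. Our main theorem shows that, for arc covers, the answer is almost linear in $k$.

\begin{theorem}\label{thm:arcs}
The largest cop number of a digraph whose \textbf{arc set} can be covered by at most $k$ shortest paths is $\Omega(k/\log k)$ and $O(k\log k)$.
\end{theorem}

The exponent remains above $1/2$ when distances are as close to symmetric as we wish.

\begin{theorem}\label{thm:wind}
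Fix a rational number $s>1$. For every large $k$, there is a digraph $G$ whose \textbf{arc set} can be covered by at most $k$ shortest paths, in which $\dist(v,u)\le s\cdot\dist(u,v)+O(1)$ for all vertices $u,v$, and such that $\cop(G)=\Omega(k^{s/(s+1)}/\log k)$.
\end{theorem}

For vertex covers, there is no bound in terms of $k$ alone.

\begin{theorem}\label{thm:vertices}
There are digraphs of arbitrarily large cop number whose \textbf{vertex set} can be covered by four shortest paths. On the other hand, an $n$-vertex digraph whose vertex set can be covered by $k$ shortest paths has cop number $O(k^2\log n)$.
\end{theorem}

The lower bounds of \cref{thm:arcs,thm:wind} come from a butterfly network. With equal arc lengths, a cop who is level with the robber catches him by copying his choices. We perturb the lengths slightly, so that at every fork the cop is faster than the robber on one branch and slower on the other. The cop must then commit to a branch before the robber does. This has the following consequences.

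\begin{corollary}\label{cor:meyniel}
For infinitely many $N$, there is an $N$-vertex digraph with arc lengths, in which all in- and out-degrees equal $2$, whose cop number is $\Omega(N/\log^2N)$. The lengths are integers bounded by a polynomial in $N$, and any two of them are within a factor $1+O(1/\log N)$.
\end{corollary}

\begin{corollary}\label{cor:genus}
For every large $g$, there is an Eulerian digraph of genus at most $g$ with cop number $\Omega(g/\log^2g)$. For each fixed rational $s>1$, there is also one with cop number $\Omega(g^{s/(s+1)}/\log^2g)$ in which $\dist(v,u)\le s\cdot\dist(u,v)+O(1)$ for all $u,v$.
\end{corollary}

Thus Mohar's conjecture, if true, depends on the exact symmetry of distances.

\paragraph{Outline}
\Cref{sec:prelim} fixes the notation. In \cref{sec:arcs} we prove \cref{thm:arcs,thm:wind}, starting with the upper bound. \Cref{sec:vertices} is devoted to \cref{thm:vertices}. The two corollaries are derived in \cref{sec:cons}, and we end with open questions.

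\section{Preliminaries and notations}\label{sec:prelim}

\paragraph{Digraphs and distances}
Our digraphs are finite, strongly connected and, until \cref{sec:cons}, unweighted. Paths are directed and simple, and $\dist(u,v)$ is the number of arcs of a shortest $u$-$v$ path. The \emph{round-trip distance} is $\rho(u,v)=\dist(u,v)+\dist(v,u)$. An arc \emph{crosses} a vertex set if exactly one of its ends lies in the set. A digraph is \emph{Eulerian} if every vertex has equal in- and out-degree. Its genus is that of its underlying undirected graph.

\paragraph{The game}
The cops choose their starting vertices, and then the robber chooses his. The two sides then play alternately, cops first. In a turn, each piece of the side to move either stays put or follows an arc in its direction. The robber is captured as soon as he shares a vertex with a cop.

If $K$ cops have a winning strategy, then they have one from every position, whichever side is to move. Indeed, by strong connectivity they can first walk to their preferred starting vertices. In lower bounds we may therefore choose the initial position ourselves.

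\paragraph{Variation along a path}
The \emph{variation} of a function $f$ along a path is the sum of $|f(v)-f(u)|$ over its arcs $uv$. The following observation is also used by Lochet, Ramanujan and Saurabh~\cite{LRS}.

\begin{lemma}\label{le:var}
Let $Q$ be a path of length $\ell$, and let $f\ge0$ satisfy $f(v)\le f(u)+1$ for every arc $uv$ of $Q$. If $f$ is at most $c$ at the first vertex of $Q$, then its variation along $Q$ is at most $2\ell+c$.
\end{lemma}
\begin{proof}
The increases of $f$ add up to at most $\ell$. Since $f\ge0$, the decreases add up to at most $\ell+c$.
\end{proof}

\section{Arc-covering with $k$ shortest paths}\label{sec:arcs}

The upper bound of \cref{thm:arcs}, given in \cref{ss:upper}, combines \cref{le:var} with standard separator arguments. The lower bounds, which are our main contribution, are proved in \cref{ss:lower}. The two subsections are independent.

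\subsection{Warm-up: $O(k\log k)$ cops suffice}\label{ss:upper}

Let $G=(V,E)$ be a digraph whose arcs are covered by shortest paths $P_1,\dots,P_k$. Fix an integer $p=O(k\log k)$ such that
\[
p>(32\lambda+39)k,\qquad\text{where }\lambda=\lceil\log_2(32p)\rceil .
\]
We start with a ball-growing lemma in the style of Leighton and Rao~\cite{LR99}.

\begin{lemma}\label{le:grow}
Let $X\subseteq V$ with $24p\le|X|\le32p$, and let $\Delta\ge0$. Then at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item there are $A,B\subseteq X$, each of size at least $p$, with $\dist(x,y)>\Delta$ for all $x\in A$ and $y\in B$;
\item fewer than $4p|X|$ ordered pairs $(x,y)\in X^2$ satisfy $\dist(x,y)>(2\lambda+1)\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (i) fails. For $Y\subseteq X$, let $\Gamma(Y)\supseteq Y$ be the set of vertices of $X$ that can be reached from $Y$ by a path of length at most $\Delta$. If $|Y|\ge p$, then $|\Gamma(Y)|>|X|-p\ge23p$.

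Let $Z\subseteq X$ be inclusion-maximal subject to $|Z|\le2p$ and $|\Gamma(Z)|\le2|Z|$. By the previous remark $|Z|<p$, and so $|\Gamma(Z)|<2p$. For every non-empty $Y\subseteq X\setminus\Gamma(Z)$ with $|Y|\le p$, the maximality of $Z$ gives $|\Gamma(Y)\setminus\Gamma(Z)|>2|Y|$. Iterating from a single vertex, we see that every $x\in X\setminus\Gamma(Z)$ reaches at least $p$ vertices of $X$ within distance $\lambda\Delta$.

Symmetrically, all but fewer than $2p$ vertices $y\in X$ are reached within distance $\lambda\Delta$ from at least $p$ vertices of $X$. For such $x$ and $y$, the failure of (i) gives a path of length at most $\Delta$ from the first of these two sets to the second. Hence $\dist(x,y)\le(2\lambda+1)\Delta$, which proves (ii).
\end{proof}

\begin{lemma}\label{le:cut}
For every $Y\subseteq V$ of size $32p$, there is a set $U\subseteq V$ with $p\le|Y\cap U|\le31p$ that is crossed by fewer than $p$ arcs.
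\end{lemma}
\begin{proof}
Let $r\ge1$ be the least integer such that, for some vertex $z$, at least $16p$ vertices $y\in Y$ satisfy $\rho(z,y)\le r$. Let $Q_i$ be the (possibly empty) subpath of $P_i$ between its first and last vertices $v$ with $\rho(z,v)<2r$. Since $Q_i$ is a shortest path, comparing it with a walk through $z$ shows that its length is less than $4r$.

Apply \cref{le:var} to $\dist(z,\cdot)$ along $Q_i$, and to $\dist(\cdot,z)$ along the reverse of $Q_i$. It shows that $\rho(z,\cdot)$ has variation at most $20r$ along $Q_i$. By averaging over $h\in\{r,\dots,2r-1\}$, some set $U_0=\{v\mid\rho(z,v)\le h\}$ is crossed by at most $20k$ arcs of the paths $Q_i$. The only other arcs of $P_i$ that can cross $U_0$ are the two next to $Q_i$. So at most $22k$ arcs cross $U_0$. Let $X=Y\cap U_0$. We have $|X|\ge16p$, and if $|X|\le24p$ we take $U=U_0$.

Assume now that $|X|>24p$. By the minimality of $r$, each $x\in X$ is at round-trip distance at least $r$ from more than $8p$ vertices of $X$. Thus more than $4p|X|$ ordered pairs of $X$ are at distance at least $r/2$. Let $\Delta=\lceil r/(4\lambda+2)\rceil-1$, so that $(2\lambda+1)\Delta<r/2$. Then \cref{le:grow} provides sets $A$ and $B$ as in (i).

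The function $f=\min\{\dist(A,\cdot),\Delta+1\}$ has variation at most $8r+\Delta+1$ along each $Q_i$. Hence for some $h\in\{0,\dots,\Delta\}$, the set $\{f\le h\}$ is crossed by at most $(32\lambda+17)k$ arcs of these paths. Let $U=U_0\cap\{f\le h\}$, which contains $A$ and avoids $B$. An arc crossing $U$ either crosses $U_0$ or has both ends in $U_0$. In the latter case it lies on some $Q_i$ and crosses $\{f\le h\}$. In total, at most $(32\lambda+39)k<p$ arcs cross $U$.
\end{proof}

We deduce that $\cop(G)\le33p$ by the usual separator strategy~\cite{RS95}. We may assume that $|V|>32p$. Suppose that the cops occupy a set $Y$ of size $32p$, and that the robber is in a component $C$ of the underlying graph of $G-Y$. Take $U$ from \cref{le:cut}, and send fewer than $p$ further cops to a set $S$ containing an end of every arc crossing $U$.

The robber is now in a component $C'\subseteq C$ of the underlying graph of $G-(Y\cup S)$. This component lies inside $U$ or outside $U$, and its neighbours that are not in $S$ lie in $Y$, on the same side. So $C'$ has at most $|S|+31p<32p$ neighbours. The cops on these neighbours stay. The others move so that the new occupied set has size $32p$ and contains a vertex of $C'$. The robber's component has become strictly smaller, so repeating this ends in a capture.

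\subsection{Almost linear lower bound}\label{ss:lower}

One construction serves for both theorems. For \cref{thm:wind}, write $s=b/a$ with integers $b>a\ge1$, and let $\hat b=b$. For \cref{thm:arcs}, let $s=\infty$ and $a=\hat b=1$, with the conventions $1/s=0$ and $s/(s+1)=1$. Given an integer $m\ge4$, we set
\[
M=9\hat b,\qquad W=8\hat b\,mM^m,\qquad q=(\hat b+2)m,\qquad L=\Bigl\lfloor\frac{s}{s+1}\,m\Bigr\rfloor .
\]

\paragraph{Roads}
A \emph{road of size $\ell$} from $x$ to $y$ has \emph{stations} $x=p_0,p_1,\dots,p_\ell=y$. For each $i<\ell$, it contains a path of length $a$ from $p_i$ to $p_{i+1}$ and, if $s<\infty$, a path of length $b$ from $p_{i+1}$ to $p_i$. All its vertices other than $x$ and $y$ are new, and these paths are internally disjoint. Traversing the road takes $a\ell$ steps \emph{forwards} and $b\ell$ steps \emph{backwards}. If $s=\infty$, a road is simply a directed path of length $\ell$.

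\paragraph{The digraph $G_{m,s}$}
The \emph{nodes} are the pairs $x=(t,u)$ with $t\in\ZZ_q$ and $u\in\{0,1\}^{\ZZ_m}$. We call $t$ the \emph{layer} of $x$, and we think of $u$ as a circular tape with $m$ \emph{cells}. Note that $m$ divides $q$. For a bit $\beta$, let $x\cdot\beta$ be the node of layer $t+1$ obtained by writing $\beta$ in cell $t$. We join $x$ to $x\cdot\beta$ by a road of size
\[
\sz(x,\beta)=W+(2\beta-1)\,\theta(x),\qquad\text{where }\ \theta(x)=\sum_{i=1}^m u_{t-i}\,M^{m+1-i}<2M^m .
\]
In $\theta$, the most recently written cells have the largest weights. The resulting digraph $G_{m,s}$ is strongly connected and Eulerian.

A binary word $w$ defines a sequence of roads starting at $x$. We denote its last node by $x\cdot w$, and the sum of the sizes of its roads by $\sz(x,w)$. If $|w|\le m$, then $w$ can be read on the tape of $x\cdot w$.

Suppose that $s<\infty$. A path between two stations can then be retraced in the opposite direction by a path that is at most $s$ times as long. Moreover, every vertex lies on a cycle of length $a+b$ through a station. Hence $\dist(v,u)\le s\cdot\dist(u,v)+O(1)$ for all vertices $u,v$, with a constant depending only on $s$.

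\paragraph{Paths of $G_{m,s}$}
A path from a vertex $z$ to a node begins with a segment from $z$ to its \emph{first node}. This is $z$ itself if $z$ is a node, and an end of the road containing $z$ otherwise. The path then traverses some number $f$ of roads forwards and some number $g$ of roads backwards. When $s=\infty$ we have $g=0$, and terms containing $g$ are to be omitted. For every integer $h$ with $0\le h\le\hat bm$,
\begin{equation}\label{eq:count}
\text{if the path has length at most }h\,(W+2M^m),\text{ then }af+bg\le h .
\end{equation}
Indeed, its length is at least $(af+bg)(W-2M^m)$, and $h(W+2M^m)<(h+1)(W-2M^m)$ by the choice of $W$.

\begin{lemma}\label{le:cover}
The arcs of $G_{m,s}$ can be covered by at most $(\hat b+2)2^{m+2}$ shortest paths.
\end{lemma}
\begin{proof}
Two roads start and two roads end at each node. Pairing them up, we partition the roads into $(\hat b+2)2^{m+1}$ sequences of $m$ consecutive roads. Such a sequence is determined by its two end nodes. We show that traversing it forwards, or backwards if $s<\infty$, gives a shortest path.

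By~\eqref{eq:count}, a shortest path from the first node of the sequence to the last one has $af+bg\le am$, and so $f+g\le m$. Also $f-g\equiv m\pmod q$ and $q\ge3m$. Therefore $f=m$ and $g=0$, as desired.

A shortest path in the opposite direction has $af+bg\le bm$, and so $g\le m$ and $f\le bm$. Also $f-g\equiv-m\pmod q$ and $q-m>bm$. Therefore $g=m$ and $f=0$.
\end{proof}

We now compare two players who start in the same layer and follow the same word. The next lemma says that the first bit decides who arrives first, and that each player wins for one value of this bit.

\begin{lemma}\label{le:race}
Let $x\ne y$ be nodes of the same layer. There are $\Lambda\ge M$ and $\sigma\in\{-1,1\}$ such that every non-empty word $w$, with first bit $\beta$, satisfies
\[
\bigl|\,\sz(y,w)-\sz(x,w)-\sigma(2\beta-1)\Lambda\,\bigr|\le\frac{4\Lambda}{M}.
\]
\end{lemma}
\begin{proof}
Let $t$ be the common layer. Let $i\in\{1,\dots,m\}$ be minimal such that $x$ and $y$ differ in cell $t-i$, and set $\Lambda=M^{m+1-i}$. For a suitable sign $\sigma$, the difference $\theta(y)-\theta(x)$ is within $\Lambda/(M-1)$ of $\sigma\Lambda$.

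After the same $r\ge1$ bits have been written on both tapes, the terms of $\theta$ of index less than $i+r$ agree. The sizes of the next two roads then differ by at most $\Lambda M^{1-r}/(M-1)$. Summing over $r$, the total error is at most $\Lambda/(M-1)+\Lambda M/(M-1)^2$. This is at most $4\Lambda/M$, since $M\ge9$.
\end{proof}

Given a node $x$, we say that a vertex $z$ \emph{threatens} a word $w$ \emph{at $x$} if
\[
\dist(z,x\cdot w)\le a\cdot\sz(x,w).
\]
In other words, a cop on $z$ can reach $x\cdot w$ in no more steps than a robber who runs from $x$ along $w$.

\begin{lemma}[Commitment lemma]\label{le:commit}
Let $x$ be a node of layer $t$, let $z\ne x$ be a vertex, and let $1\le j\le L$.
\begin{enumerate}[label=(\roman*)]
\item If $z$ is a node of layer $t-1$, then it threatens no word of length $j$ at $x$.
\item All words of length $j$ that $z$ threatens at $x$ have the same first bit.
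\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ threaten a word $w$ of length $j$. Consider a shortest path from $z$ to $x\cdot w$, and let $y$ be its first node. By~\eqref{eq:count} we have $f+sg\le j$. Any node of this path is followed by $f'\le f$ forward and $g'\le g$ backward traversals. It therefore lies in layer $t+h$, where $h=j-f'+g'$ satisfies
\begin{equation}\label{eq:range}
0\le h\le j+j/s\le m .
\end{equation}
Since $q\ge m+2$, this proves (i). Moreover, $h=0$ forces $f'=f=j$ and $g=0$. The path is thus of one of two types.
\begin{description}
\item[Type 0.] The node $y$ is in layer $t$, and from $y$ on the path runs forwards along $w$.
\item[Type 1.] All its nodes are in layers $t+1,\dots,t+m$. No road between two of these layers modifies cell $t$, so cell $t$ of $y$ already holds the first bit of $w$.
\end{description}

Assume for a contradiction that $z$ also threatens a word $w'$ of length $j$, whose first bit $\beta'$ differs from that of $w$. Let $y'$ be the first node of a shortest path from $z$ to $x\cdot w'$. The nodes $y$ and $y'$ are equal, or are the two ends of the road containing $z$. If both paths had type~1, then $y$ and $y'$ would agree in cell $t$, which is impossible. So we may assume that the path for $w$ has type~0.

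We have $y\ne x$, since otherwise this path would be longer than $a\cdot\sz(x,w)$. We also have $\sz(y,w)\le\sz(x,w)$. This determines the sign in \cref{le:race}, and we obtain
\begin{equation}\label{eq:signs}
\sz(x,w)-\sz(y,w)\le\Bigl(1+\frac4M\Bigr)\Lambda,\qquad
\sz(y,w')-\sz(x,w')\ge\Bigl(1-\frac4M\Bigr)\Lambda>0 .
\end{equation}
If the path for $w'$ had type~0, we would have $y'=y$, and the second inequality would show that it is too long. So it has type~1. It follows that $y'=y\cdot\beta'$, and that $z$ is an internal vertex of the road from $y$ to $y'$. If $s=\infty$, no path leads from $z$ to $y$ inside this road, and we are done.

Assume that $s<\infty$. The path for $w'$ satisfies $f-g=j-1$ and $f+sg\le j$, hence $g=0$. So from $y'$ on it runs forwards along the rest of $w'$. Let $z$ lie on the cycle between the stations $p_i$ and $p_{i+1}$ of its road. Inside the road, it takes at least $bi$ steps to go from $z$ to $y$, and at least $a(\sz(y,\beta')-i-1)$ steps to go from $z$ to $y'$. The two threats therefore give
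\[
si+\sz(y,w)\le\sz(x,w)\qquad\text{and}\qquad\sz(y,w')-i-1\le\sz(x,w').
\]
By~\eqref{eq:signs} and $\Lambda\ge M$, we get $si\le(1+4/M)\Lambda$ and $i\ge(1-5/M)\Lambda$. Hence $b(M-5)\le a(M+4)$, that is, $(b-a)M\le4a+5b$. This is impossible, as $M=9b$ and $b>a$.
\end{proof}

It remains to turn \cref{le:commit} into an escape. We use a counting argument of the kind used by Rosenfeld~\cite{Rosenfeld}. Bradshaw et al.~\cite{BHMS} obtain a bound of the same form from their dispersion condition, by means of a weight function.

\begin{lemma}\label{le:escape}
We have $\cop(G_{m,s})>2^L/(eL)$.
\end{lemma}
\begin{proof}
Let $K\le2^L/(eL)$. Place the robber on a node $x_0$ of layer $0$ and all $K$ cops on a node of layer $-1$, with the robber to move. Fix any strategy of the cops. For a word $w$, consider the play in which the robber runs forwards from $x_0$ along $w$, one arc per turn. Call $w$ \emph{safe} if he is still free once he has reached $x_0\cdot w$ and the cops have replied. Let $S_n$ be the number of safe words of length $n$.

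Suppose that $w_1$ is safe, and that a given cop captures the robber during the play of $w_1w_2$. Let $z$ be the position of this cop when the robber is about to leave $x=x_0\cdot w_1$. Then $z\ne x$, and $z$ threatens $w_2$ at $x$. Indeed, the cop reaches the vertex of the capture in no more steps than the robber, and could follow the robber's route from there.

By \cref{le:commit}(i), it follows that all words of length at most $L$ are safe. Call a word \emph{critical} for a cop if all its proper prefixes are safe and this cop captures the robber during its play.

\begin{claim}\label{cl:critical}
For each cop and each safe word $w$, at most one extension of $w$ by $L$ bits is critical for this cop.
\end{claim}
\begin{proofclaim}
Suppose that there are two. Write them as $w_1w_2$ and $w_1w_2'$, where $w_1$ is their longest common prefix. The word $w_1$ is safe, and the two plays coincide until the robber leaves $x_0\cdot w_1$. At that moment the cop threatens both $w_2$ and $w_2'$. These words have the same length, which is at most $L$, and different first bits. This contradicts \cref{le:commit}(ii).
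\end{proofclaim}

An extension of a safe word by one bit is either safe or critical for some cop. By \cref{cl:critical},
\[
S_n\ge2S_{n-1}-K\,S_{n-L}\qquad\text{for all }n>L .
\]
We show by induction that $S_n\ge\gamma S_{n-1}$ for all $n\ge1$, where $\gamma=2(1-1/L)>0$. This is clear for $n\le L$. For $n>L$, the induction hypothesis gives $S_{n-L}\le\gamma^{1-L}S_{n-1}\le e\,2^{1-L}S_{n-1}$. Hence $S_n\ge(2-2/L)S_{n-1}$, as required.

So there are safe words of every length. By K\H{o}nig's lemma, there is an infinite word all of whose prefixes are safe. The strategy of the cops is therefore not winning.
\end{proof}

To complete the proofs of \cref{thm:arcs,thm:wind}, let $m$ be the largest integer such that $(\hat b+2)2^{m+2}\le k$. By \cref{le:cover,le:escape}, the arcs of $G_{m,s}$ can be covered by at most $k$ shortest paths, and $\cop(G_{m,s})=\Omega(k^{s/(s+1)}/\log k)$.

\section{Vertex-covering with $k$ shortest paths}\label{sec:vertices}

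When only the vertices have to be covered, a digraph may contain many arcs outside the covering paths. We use such arcs to give the robber escape routes of very different lengths. Fix $K\ge1$. We construct a digraph, vertex-covered by four shortest paths, on which $K$ cops lose.

Each vertex will have two integer coordinates, and no arc will increase a coordinate by more than $1$. A path along which a fixed coordinate increases by exactly $1$ at each step is then a shortest path.

\paragraph{Blocks}
A \emph{block} of height $0$ is a single vertex, called a \emph{leaf}, with coordinates $(0,0)$. Let $h\ge0$ and $\ell=6^h$. A block of height $h$ has its coordinates in $[0,\ell-1]^2$, and two of its leaves are its \emph{corners} $(0,\ell-1)$ and $(\ell-1,0)$.

A block of height $h+1$ contains two blocks of height $h$, which are \emph{siblings}. The \emph{upper} one is translated by $(0,5\ell)$ and the \emph{lower} one by $(5\ell,0)$. For the upper block $S$, we add two paths of $4\ell$ new vertices each, indexed by $0\le i<4\ell$:
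\begin{itemize}
\item the \emph{ramp} of $S$, whose vertex $i$ has coordinates $(\ell+i,\,i)$;
\item the \emph{bridge} of $S$, whose vertex $i$ has coordinates $(\ell+i,\,2\ell+i)$.
\end{itemize}
Each of them is entered by an arc from the corner $(\ell-1,5\ell)$ of $S$, and is left by an arc to the corner $(5\ell,\ell-1)$ of its sibling. The ramp and bridge of the lower block are defined symmetrically, by exchanging the two coordinates. Ramps and bridges are called \emph{links}. The links of $S$ belong to the block of height $h+1$, but not to $S$.

We take a block of height $H$, with $H$ chosen below. The ramps of the upper blocks, together with the leaves, form a path from one corner to the other along which the first coordinate increases by $1$ at each step. So do the bridges of the upper blocks. The links of the lower blocks give two more paths in the opposite direction, along which the second coordinate increases. These four paths cover all vertices and make the digraph strongly connected.

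\paragraph{Exits and options}
Let $D=K+1$ and $R=K(D+2)+1$, and choose $h_1$ with $2^{h_1}\ge2D$. To each block $S$ of height at least $h_1$ we assign a set of $D$ of its leaves, called its \emph{exits}, so that these sets are pairwise disjoint. This can be done from the smallest blocks up, since a block of height $h\ge h_1$ has $2^h$ leaves and contains fewer than $2^{h-h_1+1}$ such blocks.

Number the leaves from $0$ to $2^H-1$, so that two leaves $z,z'$ lie in the same block of height $h$ exactly when $\lfloor z/2^h\rfloor=\lfloor z'/2^h\rfloor$. For a leaf $z$, define an increasing sequence of heights by
\[
h_1(z)=h_1,\qquad h_{i+1}(z)=2^{h_i(z)}+\bigl(z\bmod2^{h_i(z)}\bigr).
\]
The value $h_R(z)$ is bounded in terms of $K$ only, and we take $H$ larger than this bound. The \emph{options} of $z$ are the siblings of the $R$ blocks of heights $h_1(z),\dots,h_R(z)$ that contain $z$. This is a simple relative of the augmented trees of large girth of Alon et al.~\cite{AKRWZ}.

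\begin{lemma}\label{le:options}
Two distinct leaves have at most one common option.
\end{lemma}
\begin{proof}
Suppose that $z$ and $z'$ have common options of heights $h<h'$. Then $h'=h_{i+1}(z)=h_{j+1}(z')$ for some $i,j\ge1$. The binary expansion of $h'$ shows that $h_i(z)=h_j(z')$ and that $z\equiv z'\pmod{2^{h_i(z)}}$. Since $h_i(z)\ge h$ and the two leaves lie in the same block of height $h$, we get $z=z'$.
\end{proof}

Finally, for each block $S$ of height $h$ with $h_1\le h<H$, we let $\ell=6^h$ and add arcs
\begin{itemize}
\item from every leaf having $S$ as an option to the first vertex of the ramp of $S$;
\item from vertex $2\ell-1$ of the ramp of $S$ to the first vertex of its bridge;
\item from the last vertex of the bridge of $S$ to every exit of $S$.
\end{itemize}
None of these arcs increases a coordinate by more than $1$. Indeed, let $S$ be an upper block, and use the coordinates of the block of height $h+1$ containing it. The arcs of the first kind go from the lower block to $(\ell,0)$. The second arc goes from $(3\ell-1,2\ell-1)$ to $(\ell,2\ell)$. The arcs of the third kind go from $(5\ell-1,6\ell-1)$ into $S$. Lower blocks are symmetric.

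The four paths above are thus shortest paths of the resulting digraph $F_K$. Note that a link can only be entered at its first vertex, and that no arc joins two leaves.

\begin{lemma}\label{le:unbounded}
We have $\cop(F_K)>K$.
\end{lemma}
\begin{proof}
Suppose that the robber is free, stands on a leaf $z$, and is about to move. We show that he can return to such a situation after a positive number of turns.

Say that a cop on a vertex $v$ \emph{spoils} an option $S$ of $z$ if
\begin{enumerate}[label=(\alph*)]
\item $v$ lies in $S$ or on one of the two links of $S$; or
\item $v$ is a leaf having $S$ as an option; or
\item $v$ lies on a link whose last vertex has an arc to a leaf of $S$.
\end{enumerate}
The options of $z$, taken with their links, are pairwise disjoint. So each cop satisfies (a) for at most one option, and (c) for at most $D+1$ options. By \cref{le:options}, it satisfies (b) for at most one option. A cop cannot be both on a leaf and on a link, so it spoils at most $D+2$ options. Hence some option $S$ is not spoiled by any cop. Let $h$ be its height and $\ell=6^h$.

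Every arc entering $S$ from outside comes from the last vertex of a link with at least $4\ell$ vertices. By (a) and (c), every cop therefore needs more than $4\ell$ moves to enter $S$.

The robber runs through the first $2\ell$ vertices of the ramp of $S$, and then through the whole bridge. This route contains no cop initially, and it can be joined in only two ways. The first is from a corner of $S$, at the first or the $(2\ell+1)$-th vertex of the route, which takes a cop more than $4\ell$ moves. The second is from a leaf having $S$ as an option, at the first vertex, which takes at least two moves by (b). So for every $i$, a cop needs at least $i+1$ moves to reach the $i$-th vertex of the route. The robber arrives at the last vertex of the bridge and is still free after the cops reply.

Any other vertex has at most one exit of $S$ in its closed out-neighbourhood, because different blocks have disjoint sets of exits. Since $S$ has $K+1$ exits, the robber can move to one that no cop occupies or can reach in one move. After the cops reply, he is again free on a leaf.
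\end{proof}

The growth of the cop number in this construction is slow, and the next lemma shows that it has to be.

\begin{lemma}\label{le:log}
If the $n$ vertices of a digraph $G$ are covered by $k$ shortest paths, then $\cop(G)=O(k^2\log n)$.
\end{lemma}
\begin{proof}
Let $\varphi_i$ be the distance from the first vertex of the $i$-th path. It is injective on this path, and increases by at most $1$ along any arc. Call a vertex set $X$ \emph{$r$-narrow} if each $\varphi_i$ maps it into $r$ consecutive integers. Then $|X|\le kr$. We show by induction that $O(k^2\log(r+1))$ cops can capture a robber who stays in an $r$-narrow set $X$. The lemma is the case $r=n$.

If $r\le2$, the cops occupy $X$. Otherwise, for each $i$ there is a value $c_i$ that $\varphi_i$ takes at most $3k$ times on $X$, and that has at most $2r/3$ of the $r$ values on either side. We place cops on the at most $3k^2$ corresponding vertices. The signs of the differences $\varphi_i-c_i$ partition the rest of $X$ into $\lfloor2r/3\rfloor$-narrow sets. Along the robber's walk these signs can only change from positive to negative, so he changes set at most $k$ times. The remaining cops apply the induction hypothesis to his current set, and start again whenever it changes.
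\end{proof}

\Cref{le:unbounded,le:log} together prove \cref{thm:vertices}.

\section{Consequences for arc lengths and surfaces}\label{sec:cons}

The game on a digraph with positive integer arc lengths is played on the subdivision in which each arc becomes a path of the corresponding length.

\paragraph{Proof of \cref{cor:meyniel}}
The digraph $G_{m,\infty}$ is such a subdivision of a digraph with $N=3m2^m$ vertices, all of in- and out-degree $2$. The lengths lie between $(8m-2)9^m$ and $(8m+2)9^m$. By \cref{le:escape}, the cop number exceeds $2^m/(em)=N/(3em^2)$. \qed

\medskip
If all these lengths are made equal, two cops suffice. The first walks towards the robber, which forces him to keep moving. The second waits on a node until the robber reaches its layer, and then copies his moves. After $m$ roads, their tapes agree. Changing the lengths by a factor $1+o(1)$ thus raises the cop number from at most $2$ to $N^{1-o(1)}$.

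\paragraph{Proof of \cref{cor:genus}}
Let $s>1$ be rational or infinite. The digraph $G_{m,s}$ is Eulerian, and has $N=q2^m$ nodes and $2N$ roads. Replacing each road by an edge gives a connected graph with $N+1$ edges outside a spanning tree, hence of genus at most $N+1$. Each road can be drawn in a thin strip along its edge, so $G_{m,s}$ also has genus at most $N+1$. By \cref{le:escape}, its cop number is $\Omega(N^{s/(s+1)}/\log^2N)$. It suffices to take the largest $m$ with $N+1\le g$. \qed

\section{Conclusion}

The bound of one cop per shortest path survives in digraphs, up to a logarithmic factor, if the paths cover the arcs, and it is then nearly tight. It fails completely if they only cover the vertices. We leave open whether the right order in \cref{thm:arcs} is $k/\log k$, $k\log k$, or something in between. We also do not know whether two or three paths are enough in the first part of \cref{thm:vertices}.

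Our results do not settle the conjectures of Meyniel and Mohar as they were stated. The subdivisions in \cref{cor:meyniel} have more than $N^2$ vertices, so they are compatible with a bound $O(\sqrt n)$ for unweighted digraphs. The construction also does not carry over to undirected graphs, because it uses $s>1$ in two places. In~\eqref{eq:range}, this condition keeps away the cops who come from the opposite direction, and for $s=1$ it would only allow $L=m/2$. At the end of the proof of \cref{le:commit}, it prevents a cop from entering one branch and turning back in time for the other.

This leaves the question that we find most interesting: does every connected undirected graph coverable by $k$ shortest paths have cop number at most $k^{1/2+o(1)}$? By \cref{thm:wind}, no argument that tolerates a small multiplicative asymmetry of distances can prove this.

\end{document}
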